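\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\dom{\Omega}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{M\"obius invariance of regularized Riesz energies\\ by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Hara and Solanes showed that the regularized Riesz energy with exponent
$-2\dim X$ is M\"obius invariant when $X$ is an odd dimensional closed
submanifold or an even dimensional compact domain in Euclidean space. We give
one short proof for both cases. The pairs of points separated by the boundary
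of a domain form a double cone near the diagonal, so that a single change of
variables yields the existence of the energy, the position of the poles and
the invariance. We also confirm their conjecture that the invariance fails for
closed submanifolds of every even dimension.
\end{abstract}

\section{Introduction}

Let $X\subset\RR^n$ be a smooth closed submanifold $M$ of dimension $m\ge1$, or
a compact domain $\dom$ with smooth boundary, in which case we put $m=n$. Its
\emph{Riesz $z$-energy}
\begin{equation}\label{riesz}
\int_{X\times X}|x-y|^z\,dxdy
\end{equation}
converges for $\re z>-m$. For other exponents one can discard the pairs at
distance at most $\e$ and take the constant term as $\e\to0$, which gives
\emph{Hadamard's finite part} $E_X(z)$. One can also continue \eqref{riesz}
analytically in $z$, which gives the \emph{beta function} $B_X(z)$. The purpose
of this note is to give a simple proof of the following results of O'Hara and
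Solanes \cite{OS2}.
\begin{enumerate}
\item[(i)] Both regularizations exist, and they agree once the pole of $B_X$,
if there is one, is removed (Theorem \ref{thm_reg}).
\item[(ii)] If $m$ is odd, then $E_M(-2m)$ is M\"obius invariant
(Theorem \ref{thm_inv}).
\item[(iii)] $E_\dom(z)$ is M\"obius invariant if and only if $n$ is even and
$z=-2n$ (Theorems \ref{thm_inv} and \ref{thm_iff}).
\end{enumerate}

\medskip
We first recall the earlier work. For a knot $K$, the energy $E_K(-2)$ was
defined by O'Hara \cite{O1}, and its M\"obius invariance is due to Freedman, He
and Wang \cite{FHW}. The beta function was introduced for knots by Brylinski
\cite{B}, and for closed submanifolds by Fuller and Vemuri \cite{FV}. Planar
domains were treated in \cite{OS1}.

The proofs of (ii) and (iii) in \cite{OS2} continue analytically an integral
with a weight depending on $z$, and need control of all derivatives of a
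weighted distance distribution as the weight varies. For domains this takes a
variation formula for the intersection of two moving domains and an induction
through several auxiliary families of integrals. The poles are then located by
a separate reduction to the boundary. O'Hara \cite{O2} adapted these proofs to
the residues. Statement (ii) also follows from a theorem of Felder and Kazhdan
\cite{FK}, proved with the Morse--Bott lemma and zeta functions: a finite part
along a submanifold of odd codimension is unchanged by a conformal change of
the cutoff function. This does not cover (iii), where the diagonal has even
codimension and runs into the corner of $\dom\times\dom$.

\medskip
Our main observation is that a domain behaves exactly like a closed submanifold
if $\dom\times\dom$ is replaced by
$(\dom\times\dom^c)\cup(\dom^c\times\dom)$. This set meets the diagonal only
along $\partial\dom$, and there it is a bundle of \emph{centrally symmetric}
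cones of dimension $n+1$, which is odd when $n$ is even. The set $M\times M$ has
the same structure, with the cones $T_pM$. In both cases the region between the
cutoff and its M\"obius image then contributes only odd powers of $\e$, and so
does not affect the constant term. The invariance requires neither analytic
continuation nor weights, and the tools used are tubular neighborhoods, the
implicit function theorem and Taylor's formula.

Several ingredients come from earlier work. Parity in polar coordinates is used
in \cite{FV}, \cite[Proposition 3.1]{OS2} and \cite{FK}. The direct comparison
of two cutoffs is Graham's argument for the renormalized volume
\cite[Theorem 3.1]{G}; see \cite[\S5]{KM} for higher codimension. The relation
between $B_\dom$ and the integral over $\dom\times\dom^c$ is noted in
\cite[\S4]{OS2}. No result from these papers is assumed below.

In the last section, which is not needed for (i)--(iii), we prove the
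conjecture of \cite[\S3.3]{OS2} that $E_M(-2m)$ is not scale invariant when $m$
is even.

\section{Regularization of divergent integrals}

Put $\Delta_\e=\{(x,y)\in\RR^n\times\RR^n:|x-y|\le\e\}$ and
\[
I_X(z,\e)=\int_{(X\times X)\setminus\Delta_\e}|x-y|^z\,dxdy,\qquad
\psi_X(t)=\vol\big((X\times X)\cap\Delta_t\big).
\]
The following lemma is classical (cf. \cite[Ch.~I, \S3]{GS}). It also serves as
the definition of $E_X$.

\begin{lemma}\label{lem_reg}
Suppose that $\psi_X$ is smooth on some interval $[0,d]$, and let
$\sum_{k\ge1}R_k(X)t^{k-1}$ be the Taylor series of $\psi_X'$ at $0$. Then
\eqref{riesz} extends to a meromorphic function $B_X$ on $\CC$ with at most
simple poles, located at the points $z=-k$ and with residues $R_k(X)$. For
$K\in\mathbb N$ and $\re z>-K-1$, the limit
\begin{equation}\label{def_E}
E_X(z)=\lim_{\e\to0^+}\Big(I_X(z,\e)+\sum_{k=1}^K R_k(X)\frac{\e^{z+k}}{z+k}\Big),
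\end{equation}
in which $\e^0/0$ stands for $\log\e$, exists and equals the constant term of
the Laurent series of $B_X$ at $z$.
\end{lemma}

\begin{proof}
The signed measure $\mu=d\psi_X-\mathbf 1_{[0,1]}\sum_{k=1}^K R_kt^{k-1}dt$ has
compact support, and has density $O(t^K)$ near $0$. Hence
$H(z)=\int_0^\infty t^zd\mu$ is holomorphic for $\re z>-K-1$, and
\[
I_X(z,\e)=\int_\e^\infty t^z\,d\psi_X
=H(z)+\sum_{k=1}^K R_k\frac{1-\e^{z+k}}{z+k}+o(1),
\]
the quotient being $-\log\e$ if $z=-k$. It follows that
$B_X(z)=H(z)+\sum_{k=1}^K R_k/(z+k)$, and that $E_X(z)$ is given by the same
expression with any term having $z+k=0$ omitted.
\end{proof}

\section{Energies of submanifolds and domains}

For a domain we write $M=\partial\dom$ and $\dom^c=\RR^n\setminus\dom$, and we
let $\nu$ be the outer unit normal. The two cases are treated together by
setting
\[
\begin{array}{lll}
W_X=M\times M, & N=m & \text{if $X=M$},\\[1mm]
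W_X=(\dom\times\dom^c)\cup(\dom^c\times\dom),\quad & N=n+1\quad & \text{if $X=\dom$}.
\end{array}
\]
Throughout, $T$ is a M\"obius transformation with $TX\subset\RR^n$, and
$\lambda$ is its conformal factor, which is smooth and positive away from
$T^{-1}(\infty)$. As one checks on similarities and on the unit inversion,
\begin{equation}\label{dist}
|Tx-Ty|=\sqrt{\lambda(x)\lambda(y)}\;|x-y| .
\end{equation}
Since $T$ multiplies $m$-dimensional volume by $\lambda^m$, the map $T\times T$
preserves the measure
\[
\omega=|x-y|^{-2m}\,dxdy .
\]
It also takes $W_X$ to $W_{TX}$. Here and below, null sets are ignored.

\subsection{Polar coordinates}

We define a Euclidean vector bundle $V$ of rank $N$ over $M$, a map $\Phi$ on
$V$, and a compact set $\Sigma\subset V$ of unit vectors. For $v\in T_pM$, let
$q=\exp_pv\in M$.
\begin{itemize}
\item If $X=M$, then $V=TM$, $\Phi(p,v)=(p,q)$, and $\Sigma$ consists of all
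unit vectors.
\item If $X=\dom$, then $V=TM\oplus\RR^2$,
$\Phi(p,v,a,b)=(p+a\nu_p,\;q+b\nu_q)$, and $\Sigma$ consists of the unit vectors
with $ab\le0$.
\end{itemize}
In both cases $\Sigma=-\Sigma$. By the tubular neighborhood theorem, $\Phi$ maps
the vectors of small length diffeomorphically onto a neighborhood of
$\Delta_M=\{(p,p):p\in M\}$ in $M\times M$, respectively in $\RR^n\times\RR^n$.
For small $a$, the point $p+a\nu_p$ belongs to $\dom$ exactly when $a\le0$. So
in both cases $W_X$ is parametrized near $\Delta_M$ by
\[
(x,y)=\Phi(ru),\qquad u\in\Sigma,\quad r>0\text{ small}.
\]

We allow negative $r$ as well, and call a function $f(u,r)$ \emph{even} if it is
smooth near $\Sigma\times\{0\}$ and $f(-u,-r)=f(u,r)$. Every smooth function of
the vector $ru$ is even. In particular the Jacobian $J$ of $\Phi$ is even, and
for $r>0$
\begin{equation}\label{jac}
dxdy=r^{N-1}J(u,r)\,dr\,du .
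\end{equation}
Here $du$ is the product of the volume of $M$ and the spherical measure of the
fibers, which is invariant under $u\mapsto-u$.

The vector $y-x$ vanishes at $r=0$, so $(y-x)/r$ is smooth. Its value at $r=0$
is $v$ if $u=(p,v)$, and $v+(b-a)\nu_p$ if $u=(p,v,a,b)$. This value has length
at least $1$ on $\Sigma$, because $ab\le0$ gives $(b-a)^2\ge a^2+b^2$. Together
with \eqref{dist}, this shows that
\begin{equation}\label{g}
|Tx-Ty|=|r|\,g_T(u,r),\qquad\text{with $g_T$ even and positive.}
\end{equation}

\begin{lemma}\label{lem_cut}
There is a positive even function $h_T$ such that, for small $\e>0$, the set
$\{(x,y)\in W_X:|Tx-Ty|\le\e\}$ is given by $u\in\Sigma$,
$0<r\le\e\,h_T(u,\e)$.
\end{lemma}

\begin{proof}
If $(x,y)$ is in this set, then $Tx$ and $Ty$ are within $\e$ of a common point
of $T(M)$; for a domain, take a point where the segment between them meets the
boundary $T(M)$. As $T^{-1}$ is uniformly continuous near $T(M)$, the set lies
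in any prescribed neighborhood of $\Delta_M$ once $\e$ is small.

Since $\Sigma$ is compact, $rg_T(u,r)$ has positive $r$-derivative for all
$u\in\Sigma$ and all $r$ in a fixed interval around $0$. By the implicit
function theorem, for small $|\e|$ the equation $rg_T(u,r)=\e$ has a unique
solution $r$ in this interval, smooth in $(u,\e)$. The solution vanishes at
$\e=0$, so it has the form $\e\,h_T(u,\e)$ with $h_T$ smooth and
$h_T(u,0)=1/g_T(u,0)>0$. The equation is preserved when $u$, $r$ and $\e$ all
change sign, so $h_T$ is even by uniqueness.
\end{proof}

We write $g$ and $h$ for $g_T$ and $h_T$ when $T$ is the identity.

\begin{proposition}\label{parity}
There are smooth even functions $\varphi$ and $\varphi_T$ near $0\in\RR$ such
that, for small $\e>0$,
\begin{align}
\vol(W_X\cap\Delta_\e)&=\e^{N}\varphi(\e),\label{ball}\\
\int_{W_X\setminus\Delta_\e}\omega-\int_{W_{TX}\setminus\Delta_\e}\omega
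&=\e^{N-2m}\varphi_T(\e).\label{shell}
\end{align}
\end{proposition}

\begin{proof}
By Lemma \ref{lem_cut}, the left hand side of \eqref{ball} is the integral of
$dxdy$ over $0<r\le\e h$. The integrals in \eqref{shell} are finite, as
$|y|^{-2n}$ is integrable at infinity in $\RR^n$. Pulling the second one back by
$T\times T$ turns it into the integral of $\omega$ over
$\{(x,y)\in W_X:|Tx-Ty|>\e\}$. So their difference is the integral of $\omega$
with $r$ running from $\e h$ to $\e h_T$. Using \eqref{jac} and \eqref{g} and
substituting $r=\e s$, we obtain \eqref{ball} and \eqref{shell} with
\begin{align*}
\varphi(\e)&=\int_\Sigma\int_0^{h(u,\e)}s^{N-1}J(u,\e s)\,ds\,du,\\
\varphi_T(\e)&=\int_\Sigma\int_{h(u,\e)}^{h_T(u,\e)}
s^{N-1-2m}\,\frac{J(u,\e s)}{g(u,\e s)^{2m}}\,ds\,du .
\end{align*}
These formulas define smooth functions for small $\e$ of either sign, because
$\Sigma$ is compact and $s$ stays away from $0$ in the second one. Since $J$,
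$g$, $h$ and $h_T$ are even, the substitution $u\mapsto-u$ shows that they are
unchanged by $\e\mapsto-\e$.
\end{proof}

\subsection{Regularization}

Let $\beta_n$ be the volume of the unit ball in $\RR^n$. For fixed $x$, the ball
$|y-x|\le t$ has volume $\beta_nt^n$, and the integral of $|x-y|^{-2n}$ over
$|y-x|>\e$ is $\beta_n\e^{-n}$. Writing $\dom\times\dom$ as
$(\dom\times\RR^n)\setminus(\dom\times\dom^c)$, and using the symmetry in $x$
and $y$, we get
\begin{align}
\psi_\dom(t)&=\beta_n\vol(\dom)\,t^n-\tfrac12\vol(W_\dom\cap\Delta_t),
\label{comp1}\\
I_\dom(-2n,\e)&=\beta_n\vol(\dom)\,\e^{-n}
-\tfrac12\int_{W_\dom\setminus\Delta_\e}\omega .\label{comp2}
\end{align}

\begin{theorem}\label{thm_reg}
The meromorphic function $B_X$ and the finite part $E_X$ exist on all of $\CC$,
and $E_X(z)$ is the constant term of the Laurent series of $B_X$ at $z$. The
poles of $B_X$ are simple. For a closed submanifold they lie among the points
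$-m-2j$, and for a domain among the points $-n$ and $-n-1-2j$, where
$j=0,1,2,\dots$.
\end{theorem}

\begin{proof}
By \eqref{ball} and \eqref{comp1}, for small $t\ge0$ we have
\[
\psi_M(t)=t^m\varphi(t),\qquad\text{respectively}\qquad
\psi_\dom(t)=\beta_n\vol(\dom)\,t^n-\tfrac12t^{n+1}\varphi(t),
\]
with $\varphi$ smooth and even. Now apply Lemma \ref{lem_reg}.
\end{proof}

\subsection{M\"obius invariance}

\begin{theorem}\label{thm_inv}
Let $X$ be a closed submanifold of odd dimension $m$, or a compact domain of
even dimension $m=n$. Then $E_{TX}(-2m)=E_X(-2m)$ for every M\"obius
transformation $T$ with $TX\subset\RR^n$.
\end{theorem}

\begin{proof}
By \eqref{def_E}, the number $E_X(-2m)-E_{TX}(-2m)$ is the constant term in the
expansion of $I_X(-2m,\e)-I_{TX}(-2m,\e)$ as $\e\to0^+$. By \eqref{shell} and
\eqref{comp2}, this difference equals
\[
\e^{N-2m}\varphi_T(\e),\qquad\text{respectively}\qquad
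\beta_n\big(\vol(\dom)-\vol(T\dom)\big)\e^{-n}-\tfrac12\e^{N-2m}\varphi_T(\e).
\]
The hypothesis says that $N$ is odd. Since $\varphi_T$ is even, the Taylor
expansion of $\e^{N-2m}\varphi_T(\e)$ contains only odd powers of $\e$. Hence
there is no constant term.
\end{proof}

Whatever the parity of $N$, this difference contains no $\log\e$ term. So the
residue $R_{2m}(X)$ is always M\"obius invariant, which is a result of
\cite{O2}.

For the converse, note that $I_{cX}(-2m,\e)=I_X(-2m,\e/c)$ for $c>0$. By
\eqref{def_E},
\begin{equation}\label{scale}
E_{cX}(-2m)=E_X(-2m)+R_{2m}(X)\log c .
\end{equation}

\begin{theorem}\label{thm_iff}
The energy $E_\dom(z)$ of compact domains in $\RR^n$ is M\"obius invariant if
and only if $n$ is even and $z=-2n$. In all other cases it is not even scale
invariant.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm_inv}. Suppose that $E_\dom(z)$ is scale
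invariant. Let $D$ be the closed unit ball, and let $A_1,A_2$ be disjoint closed
balls in its interior. Let $D_1$, $D_2$ and $D_{12}$ be obtained from $D$ by
removing the interior of $A_1$, of $A_2$ and of both. (These domains are
connected if $n\ge2$.) Then
\begin{equation}\label{incl}
E_{D_{12}}(z)-E_{D_1}(z)-E_{D_2}(z)+E_D(z)=2\int_{A_1\times A_2}|x-y|^z\,dxdy .
\end{equation}
Indeed, the beta functions satisfy this identity for $\re z>0$ by bilinearity,
hence everywhere, and the right hand side is entire. The right hand side is
nonzero if the balls $A_i$ are small compared with their distance, and a
homothety of ratio $c$ multiplies it by $c^{z+2n}$. The left hand side is
unchanged. Thus $c^{z+2n}=1$ for all $c>0$, that is, $z=-2n$.

Next, for a unit vector $e$ and $0\le t\le2$,
\[
\psi_D'(t)=n\beta_nt^{n-1}\vol\big(D\cap(D+te)\big)
=2n\beta_n\beta_{n-1}\,t^{n-1}\int_{t/2}^1(1-s^2)^{\frac{n-1}2}\,ds .
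\]
If $n$ is odd, this is a polynomial of degree exactly $2n-1$. Then
$R_{2n}(D)\ne0$, and \eqref{scale} contradicts scale invariance.
\end{proof}

\begin{remark}
The passage to $W_\dom$ also avoids a delicate step in \cite[\S4.4]{OS2}. With
$s=z+2n$, that proof considers the coefficient of $t^{2n}$ in the integral of
$(|x||y|)^{-s}-1$ over $(\dom\times\dom)\cap\Delta_t$, and infers from the
absence of a pole at $s=0$ that it vanishes identically. The absence of a pole
shows only that the coefficient is $O(s)$, while that argument needs $o(s)$. No
such estimate is required above.
\end{remark}

\section{Even dimensional submanifolds}

The analogue of Theorem \ref{thm_iff} for closed submanifolds was conjectured in
\cite[\S3.3]{OS2} and proved there for surfaces. We do not know of an earlier
proof in general.

\begin{theorem}
Let $1\le m<n$. The energy $E_M(z)$ of closed $m$-dimensional submanifolds of
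$\RR^n$ is M\"obius invariant if and only if $m$ is odd and $z=-2m$. In all
other cases it is not even scale invariant.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm_inv}. If $A_1,A_2$ are small disjoint
$m$-spheres, then $E_{A_1\cup A_2}(z)-E_{A_1}(z)-E_{A_2}(z)$ equals the right
hand side of \eqref{incl}. As before, scale invariance forces $z=-2m$. By
\eqref{scale}, it remains to find $M$ with $R_{2m}(M)\ne0$ when $m$ is even.

For $L\ge2$, close the cylinder $S^{m-1}\times[0,L]\subset\RR^{m+1}$ smoothly
with two caps that are independent of $L$ up to translation and lie in
$\{x_{m+1}\le0\}$ and $\{x_{m+1}\ge L\}$. Call the result $M_L$, and let $o_k$
be the volume of $S^k$. For $t<1$,
\[
\psi_{M_L}(t)=\psi_{M_2}(t)+(L-2)\,o_{m-1}f(t),
\]
where $f(t)$ is the volume of the part of $S^{m-1}\times\RR$ within distance $t$
of one of its points. The distance $\sigma$ to a fixed point of $S^{m-1}$ is
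distributed with density $o_{m-2}\sigma^{m-2}(1-\sigma^2/4)^{(m-3)/2}$. We
integrate $2\sqrt{t^2-\sigma^2}$ against this density and put $\sigma=ts$, to
get
\[
f(t)=2o_{m-2}\,t^m\int_0^1\sqrt{1-s^2}\;s^{m-2}
\Big(1-\frac{t^2s^2}4\Big)^{\frac{m-3}2}ds .
\]
The coefficient of $t^{2m}$ in $f$ is a nonzero multiple of
$\binom{(m-3)/2}{m/2}$, which does not vanish because $(m-3)/2$ is not an
integer. Hence $R_{2m}(M_L)$ is a nonconstant affine function of $L$, and is
nonzero for all but at most one $L$.
\end{proof}

\begin{thebibliography}{FHW}

\bibitem[B]{B} J.-L. Brylinski, \emph{The beta function of a knot},
Internat. J. Math. 10 (1999), 415--423.

\bibitem[FK]{FK} G. Felder and D. Kazhdan, \emph{Regularization of divergent
integrals}, arXiv:1611.05057.

\bibitem[FHW]{FHW} M. H. Freedman, Z.-X. He and Z. Wang, \emph{M\"obius energy
of knots and unknots}, Ann. of Math. 139 (1994), 1--50.

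\bibitem[FV]{FV} E. J. Fuller and M. K. Vemuri, \emph{The Brylinski beta
function of a surface}, arXiv:1012.4096.

\bibitem[GS]{GS} I. M. Gel'fand and G. E. Shilov, \emph{Generalized Functions,
Vol.~1}, Academic Press, 1964.

\bibitem[G]{G} C. R. Graham, \emph{Volume and area renormalizations for
conformally compact Einstein metrics}, arXiv:math/9909042.

\bibitem[KM]{KM} S. R. C. Kushtagi and S. E. McKeown, \emph{Volume
renormalization of higher-codimension singular Yamabe spaces},
arXiv:2408.01882.

\bibitem[O1]{O1} J. O'Hara, \emph{Energy of a knot}, Topology 30 (1991),
241--247.

\bibitem[O2]{O2} J. O'Hara, \emph{Residues of manifolds}, arXiv:2012.01713.

\bibitem[OS1]{OS1} J. O'Hara and G. Solanes, \emph{M\"obius invariant energies
and average linking with circles}, Tohoku Math. J. 67 (2015), 51--82.

\bibitem[OS2]{OS2} J. O'Hara and G. Solanes, \emph{Regularized Riesz energies of
submanifolds}, Math. Nachr. 291 (2018), 1356--1373. We refer to the version
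incorporating the erratum, arXiv:1512.07935.

\end{thebibliography}

\end{document}
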